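\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[all]{xy}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[lema]{Remark}

\newcommand{\ku}{\Bbbk}
\newcommand{\St}{\mathbb{S}_3}
\newcommand{\Sa}{\mathbb{S}_3^{\mathbf{a}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\xij}[1]{x_{(#1)}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[Simple modules over Hopf algebras of dimension 72]
{On the simple modules over Hopf algebras with coradical $\ku^{\St}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

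\begin{abstract}
We give a short proof of the theorem of Andruskiewitsch and Vay that describes the
simple modules, with their projective covers and injective hulls, over the
72-dimensional Hopf algebras with coradical $\ku^{\St}$. The main step is a count of
dimensions which does not involve the deformation parameter. We then recover the
lattices of submodules of the Verma modules, without computing the action on them.
\end{abstract}

\maketitle

\section*{Introduction}

A module over a Hopf algebra whose coradical is the function algebra $\ku^G$ of a
finite group is a sum of weight spaces indexed by $G$, and each weight has a Verma
module attached to it. The smallest non-abelian case is $G=\St$. Here
Andruskiewitsch and Vay showed that the finite dimensional non-semisimple examples
form a family $\cA_{[\ba]}$ of dimension 72 \cite{AV1}. In
\cite[Theorems 1 and 2]{AV2} they proved that $\cA_{[\ba]}$ has two simple modules, of
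dimensions 1 and 5, if $\ba$ is generic; that it has three, of dimensions 1, 1 and 4,
if $\ba$ is sub-generic; and that the Verma modules are their projective covers and
injective hulls.

Their proof starts from some thirty formulae for the action on a Verma module. With
these they find all the submodules of five Verma modules, one at a time, and read off
the simple quotients. Later work on these algebras, such as the computation of the
Green ring in \cite{V}, takes the classification from \cite{AV2}, and we know of no
other proof. The one given here rests on two observations.

\medbreak
$\bullet$ Every non-zero submodule of the Verma module $M_g$ contains a non-zero vector
of weight $g$. This is visible on the monomial basis of $\cA_{[\ba]}$.

\medbreak
$\bullet$ Since that weight space is a plane, $M_g$ either has simple top and simple
socle, or is the sum of two non-isomorphic simple modules. In the second case their
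dimensions are $6\pm d$, and $(6+d)^2+(6-d)^2\geq 72$ leaves no room for the trivial
module.

\medbreak
Some of the ingredients have precedents. The first observation is a concrete form of
Poincar\'e duality for finite dimensional Nichols algebras, see \cite{AG}; compare the
simplicity of the socles of Verma modules over Drinfeld doubles in \cite{PV2}.
Pogorelsky and Vay \cite[Section 2]{PV1} study $M_g$, for any $G$, through its component
of weight $g$. They also compare the weights of socle and top by means of the
distinguished group-like element; for $\cA_{[\ba]}$, that element is determined in
\cite{AV2} from the lattices of submodules. The Wedderburn bound appears in
\cite[Lemma 7]{AV2}, where it limits the weight multiplicities of a simple module. The
explicit modules of Subsection \ref{subsec:examples} come from \cite{AV2}.

None of those results is used below. Apart from textbook facts, we need only that
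$\cA_{[\ba]}$ is a Hopf algebra with the basis found in \cite{AV1}, which is also the
starting point of \cite{AV2}. This material is recalled in Section \ref{sec:prelim}.
Section \ref{sec:simple} contains the whole proof of the classification,
Theorem \ref{thm:main}. In Section \ref{sec:lattices}, which is not needed for the
theorem, we deduce from it the five lattices of \cite{AV2}.

\subsection*{Conventions}

The field $\ku$ is algebraically closed of characteristic 0. Modules are finite
dimensional left modules, and angle brackets denote linear spans. We write $e$ for the
unit of $\St$, $\cO$ for the set of transpositions and $\delta_g\in\ku^{\St}$ for the
characteristic function of $g$. An \emph{ordering} is a triple $(r,s,t)$ with
$\cO=\{r,s,t\}$. It satisfies $rs=st=tr$ and $sts=r$.

\section{Preliminaries}\label{sec:prelim}

\subsection{The family of Hopf algebras}

Fix $\ba=(a_t)_{t\in\cO}\in\ku^{\cO}$ with $\sum_t a_t=0$. Define $f_t\in\ku^{\St}$ by
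$f_t(g)=a_t-a_{g^{-1}tg}$. Then
\begin{equation}\label{eq:f}
f_t(tg)=f_t(g),\qquad \sum_{t\in\cO}f_t=0.
\end{equation}
The algebra $\cA=\cA_{[\ba]}$ is generated by $\ku^{\St}$ and elements $x_t$,
$t\in\cO$, with relations
\begin{equation}\label{eq:rels}
x_t\delta_g=\delta_{tg}x_t,\qquad x_t^2=f_t,\qquad x_rx_s+x_sx_t+x_tx_r=0,
\end{equation}
for all $g\in\St$ and all orderings $(r,s,t)$. Consider the following twelve words,
each listed under the product of its indices:
\begin{equation}\label{eq:basis}
\begin{array}{c|c|c|c|c|c}
e & r & s & t & sr & rs\\ \hline
1 & x_r & x_s & x_t & x_sx_r & x_rx_s\\
x_rx_sx_tx_s & x_sx_tx_s & x_rx_sx_t & x_rx_sx_r & x_tx_s & x_sx_t
\end{array}
\end{equation}
The result that we take from \cite{AV1} reads:

\medbreak
\emph{For every $\ba$, $\cA_{[\ba]}$ is a Hopf algebra of dimension $72$. If
$(r,s,t)=((13),(12),(23))$, then the elements $x\delta_g$, with $x$ a word in
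\eqref{eq:basis} and $g\in\St$, form a basis.}

\medbreak
The same words then give a basis for \emph{every} ordering. Indeed, let
$\sigma\in\St$ and $a'_t=a_{\sigma t\sigma^{-1}}$. By \eqref{eq:rels}, the assignment
$x_t\mapsto x_{\sigma t\sigma^{-1}}$, $\delta_g\mapsto\delta_{\sigma g\sigma^{-1}}$
is an algebra isomorphism $\cA_{[\ba']}\to\cA_{[\ba]}$; and conjugation is transitive
on the orderings.

The stabilizer of $\ba$ under conjugation is
\[
\Sa=\{g\in\St: f_t(g)=0\text{ for all }t\in\cO\}.
\]
Up to the isomorphisms above, there are three possibilities:
\begin{itemize}
\item $\ba=0$, and $\Sa=\St$;
\item $\ba$ is \emph{sub-generic}, that is $a_{(12)}\neq a_{(13)}=a_{(23)}$, and
$\Sa=\{e,(12)\}$;
\item $\ba$ is \emph{generic}, that is the $a_t$ are pairwise distinct, and
$\Sa=\{e\}$.
\end{itemize}

\subsection{Weights and Verma modules}

An $\cA$-module $M$ is the direct sum of the spaces $M[g]=\delta_gM$, and
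$x_tM[g]\subseteq M[tg]$. We call $g$ a \emph{weight} of $M$ if $M[g]\neq0$. The
\emph{Verma module} $M_g$ is induced from the character of $\ku^{\St}$ given by
evaluation at $g$; we identify it with the left ideal $\cA\delta_g$. We shall use the
following facts.

\begin{itemize}
\item $\dim M_g=12$ and $\dim M_g[h]=2$ for all $h$. The column of \eqref{eq:basis}
under $hg^{-1}$, multiplied by $\delta_g$, is a basis of $M_g[h]$.

\smallbreak
\item $\Hom_{\cA}(M_g,M)\simeq M[g]$. In particular, a simple module with weight $g$
is a quotient of $M_g$.

\smallbreak
\item $M_g$ is projective, being a direct summand of $\cA$. It is also injective,
because a finite dimensional Hopf algebra is a Frobenius algebra \cite{LS}.

\smallbreak
\item (Wedderburn.) The squares of the dimensions of pairwise non-isomorphic simple
$\cA$-modules add up to at most $\dim\cA=72$.
\end{itemize}

\section{Simple modules and their projective covers}\label{sec:simple}

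\subsection{Some simple modules}\label{subsec:examples}

If $g\in\Sa$, then \eqref{eq:rels} shows that there is a one-dimensional module $\ku_g$
of weight $g$, on which every $x_t$ acts by zero. One more module accounts for all the
remaining weights.

\begin{lema}\label{le:L}
Let $\ba\neq0$ and $\eta\in\{1,-1\}$. There is a simple $\cA$-module $L$ with basis
$(v_g)_{g\notin\Sa}$ such that
\begin{equation}\label{eq:L}
v_g\in L[g],\qquad
x_tv_g=\begin{cases}
f_t(g)\,v_{tg}&\text{if }\sgn g=\eta,\\
v_{tg}&\text{if }\sgn g=-\eta,
\end{cases}
\end{equation}
where $v_{tg}$ is read as $0$ if $tg\in\Sa$.
\end{lema}

\begin{proof}
First let \eqref{eq:L} act on a space with six basis vectors $v_g$, $g\in\St$. For any
$r,s\in\cO$, equal or not, $x_rx_sv_g$ is $f_s(g)v_{rsg}$ if $\sgn g=\eta$, and
$f_r(rsg)v_{rsg}$ otherwise. Hence the relations \eqref{eq:rels} follow from
\eqref{eq:f}, and we have a module. Let $g\in\Sa$. If $\sgn g=\eta$, then $x_tv_g=0$ for
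all $t$, so $v_g$ spans a submodule. If $\sgn g=-\eta$, then $x_tv_{tg}=0$ for all $t$,
so the $v_h$ with $h\neq g$ span a submodule. Thus, discarding the $v_g$ with $g\in\Sa$,
we obtain $L$ as a subquotient.

The weights of $L$ are the two 3-cycles and two or three transpositions. Let $c$ be a
3-cycle, $h\notin\Sa$ a transposition and $t=ch$. Then $(h,t,hth)$ is an ordering, and
$f_t(h)=a_t-a_{hth}\neq0$ because $h$ does not fix $\ba$. So $x_t$ interchanges the lines
$\langle v_h\rangle$ and $\langle v_c\rangle$. A non-zero submodule of $L$ contains some
$v_g$, and therefore all of them.
\end{proof}

The modules called $L$ in \cite{AV2} are those with $\eta=-1$ in the generic case and
$\eta=1$ in the sub-generic case. Proposition \ref{prop:local} will show that the two
signs give isomorphic modules.

\subsection{Top and socle of a Verma module}

In this subsection $\ba$ and $g\in\St$ are arbitrary.

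\begin{lema}\label{le:weight}
If $N$ is a non-zero submodule of $M_g$, then $N[g]\neq0$.
\end{lema}

\begin{proof}
Suppose that $N[g]=0$, and let $v\in N[h]$ with $h\neq g$. Choose an ordering such that
$h=rg$ or $h=srg$, and set
\[
z=x_rx_sx_tx_s\delta_g,\qquad z'=x_tx_rx_sx_r\delta_g.
\]
Neither $z$ nor $z'$ lies in $\langle\delta_g\rangle$, by \eqref{eq:basis} for the
orderings $(r,s,t)$ and $(t,r,s)$. The four products below belong to $N[g]$, so they
vanish.

\begin{itemize}
\item If $h=rg$, write $v=(\lambda x_r+\mu x_sx_tx_s)\delta_g$. Then
$x_rv\in\mu z+\langle\delta_g\rangle$, whence $\mu=0$. Now $x_tx_rx_sv=\lambda z'$,
whence $\lambda=0$.

\smallbreak
\item If $h=srg$, write $v=(\lambda x_sx_r+\mu x_tx_s)\delta_g$. Then
$x_rx_sv\in\mu z+\langle\delta_g\rangle$, whence $\mu=0$. Now $x_tx_rv=\lambda z'$,
whence $\lambda=0$.
\end{itemize}
Thus $v=0$, and $N=0$.
\end{proof}

\begin{prop}\label{prop:local}
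The module $M_g$ has exactly one simple submodule $S_g$ and exactly one maximal
submodule $N_g$, and $S_g[g]=N_g[g]$ is a line. Up to isomorphism, $L_g:=M_g/N_g$ is the
only simple module with weight $g$. In particular, $S_g\simeq L_g$.
\end{prop}

\begin{proof}
Since $\End_{\cA}(M_g)\simeq M_g[g]$ has dimension 2, $M_g$ is neither simple nor the
direct sum of two isomorphic simple modules. Let $S$ be any simple submodule of $M_g$ and
$N$ any maximal one. We claim that $S\subseteq N$.

If not, then $M_g=S\oplus N$, and $S[g]$ and $N[g]$ are lines by Lemma \ref{le:weight}.
The line $N[g]$ generates $N$, because $N$ is a quotient of $M_g$. It also lies in every
non-zero submodule of $N$, by the same lemma. So $N$ is simple, and $N\not\simeq S$.
Write $\dim S=6+d$ and $\dim N=6-d$. Then
\[
(\dim S)^2+(\dim N)^2=72+2d^2.
\]
By the Wedderburn bound, $d=0$ and there is no simple module besides $S$ and $N$. This
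is absurd, as $\ku_e$ has dimension 1. The claim follows.

We now have $0\neq S[g]\subseteq N[g]\neq M_g[g]$, so $S[g]=N[g]$ is a line $\ell$. As
$S$ and $N$ were chosen independently, $\ell$ depends on neither. Hence $S=\cA\ell$ is
unique. So is $N$, since the sum of two maximal submodules has component $\ell$ in weight
$g$ and cannot be $M_g$. Finally, a simple module with weight $g$, such as $S$, is a
quotient of $M_g$, and so is isomorphic to $M_g/N$.
\end{proof}

We arrive at the classification.

\begin{thm}[{\cite[Theorems 1 and 2]{AV2}}]\label{thm:main}
The modules $\ku_g$, $g\in\Sa$, together with $L$ if $\ba\neq0$, form a complete list of
pairwise non-isomorphic simple $\cA_{[\ba]}$-modules. If $S$ is one of them and $g$ is
any weight of $S$, then $M_g$ is both the projective cover and the injective hull of $S$.
In particular:
\begin{enumerate}
\item If $\ba$ is generic, the simple modules are $\ku_e$ and $L$, with $\dim L=5$. Their
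projective covers and injective hulls are $M_e$ and $M_{(13)(23)}$, respectively.

\smallbreak
\item If $a_{(12)}\neq a_{(13)}=a_{(23)}$, the simple modules are $\ku_e$, $\ku_{(12)}$
and $L$, with $\dim L=4$. Their projective covers and injective hulls are $M_e$,
$M_{(12)}$ and $M_{(13)(23)}$, respectively.
\end{enumerate}
\end{thm}

\begin{proof}
The listed modules are simple, and each element of $\St$ is a weight of exactly one of
them. By Proposition \ref{prop:local}, a simple module is determined by any one of its
weights. So the list is complete and has no repetitions. If $g$ is a weight of $S$, the
same proposition says that the top and the socle of $M_g$ are isomorphic to $S$. Since
$M_g$ is projective and injective, it is the projective cover and the injective hull
of $S$.
\end{proof}

\section{Submodules of the Verma modules}\label{sec:lattices}

\subsection{Reduction to weight spaces}

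By Theorem \ref{thm:main}, the multiplicity of $L_h$ as a composition factor of a module
$M$ is $\dim M[h]$. Also, if $\ba\neq0$ and $c=(13)(23)$, then $M_g\simeq M_c$ for all
$g\notin\Sa$.

Fix $g$, and let $R\subset\St$ consist of one weight of each simple module other than
$L_g$. If $h\in R$, then $L_g[h]=0$, so that $S_g[h]=0$ and $M_g[h]\subseteq N_g$. The
ideal $I=\cA\delta_g\cA$ satisfies $IN_g=\cA N_g[g]=S_g$. Hence
\begin{equation}\label{eq:through-g}
(\delta_kI\delta_h)\,M_g[h]=0,\qquad h,k\in R.
\end{equation}
The submodule $I\delta_h$ of $M_h$ contains $M_h[g]\neq0$, so it contains $S_h$.
Therefore $N_h[h]=S_h[h]\subseteq\delta_hI\delta_h$, and
\begin{equation}\label{eq:loops}
N_h[h]\,M_g[h]=0,\qquad h\in R.
\end{equation}

\begin{lema}\label{le:reduction}
The map $N\mapsto(N[h])_{h\in R}$ is an isomorphism from the lattice of proper non-zero
submodules of $M_g$ onto the lattice of families of subspaces $U_h\subseteq M_g[h]$,
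$h\in R$, such that $(\delta_k\cA\delta_h)U_h\subseteq U_k$ whenever $h\neq k$. Its
inverse is $(U_h)\mapsto S_g+\sum_h\cA U_h$.
\end{lema}

\begin{proof}
By \eqref{eq:loops}, $\delta_h\cA\delta_h=\langle\delta_h\rangle\oplus N_h[h]$ acts on
$M_g[h]$ by scalars. Thus, for a family as in the statement, the submodule
$S_g+\sum_h\cA U_h$ of $N_g$ has component $U_k$ in each weight $k\in R$. Conversely, a
proper non-zero submodule $N$ lies between $S_g$ and $N_g$. Its quotient by
$S_g+\sum_h\cA N[h]$ has no weight in $R\cup\{g\}$, so it has no composition factor and
is zero. Both maps preserve inclusions.
\end{proof}

\subsection{The generic case}

Here $R$ has one element, and the condition in Lemma \ref{le:reduction} is empty. This
gives at once \cite[Lemmata 10 and 13]{AV2}.

\begin{prop}
Let $\ba$ be generic and $\{g,h\}=\{e,c\}$. The proper non-zero submodules of $M_g$ are
$S_g$, $N_g$ and one module $\cA v$ for each line $\langle v\rangle\subset M_g[h]$.
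Distinct lines give distinct submodules, and
$\cA v/S_g\simeq L_h\simeq N_g/\cA v$.\qed
\end{prop}

\subsection{The sub-generic case}

The three simple modules are now $L_e$, $L_{(12)}$ and $L_c$. The elements $e$, $(12)$
and $c$ lie on the following square, where an edge labelled $t$ joins $g$ to $tg$:
\[
\xymatrix{
e \ar@{-}[r]^-{(12)} \ar@{-}[d]_-{(13)} & (12) \ar@{-}[d]^-{(23)}\\
(13) \ar@{-}[r]_-{(12)} & c}
\]
Let $\{g,h,k\}=\{e,(12),c\}$. Going from $g$ to $h$ by way of $k$, and multiplying the
corresponding generators, we get an element
$p_{h,g}\in\delta_h\cA\delta_k\cA\delta_g$. Explicitly,
\begin{align*}
p_{c,e}&=\xij{23}\xij{12}\delta_e, &
p_{(12),e}&=\xij{23}\xij{12}\xij{13}\delta_e,\\
p_{e,c}&=\xij{12}\xij{23}\delta_c, &
p_{(12),c}&=\xij{12}\xij{13}\xij{12}\delta_c,\\
p_{c,(12)}&=\xij{12}\xij{13}\xij{12}\delta_{(12)}, &
p_{e,(12)}&=\xij{13}\xij{12}\xij{23}\delta_{(12)}.
\end{align*}
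These elements are non-zero, because each word occurs in \eqref{eq:basis} for some
ordering. The next statement gives the three lattices of
\cite[Lemmata 17, 18 and 19]{AV2} together.

\begin{prop}
Let $\ba$ be sub-generic and $\{g,h,k\}=\{e,(12),c\}$. Put $p=p_{h,g}$ and $q=p_{k,g}$.
The proper non-zero submodules of $M_g$ form the lattice
\[
\xymatrix{
& N_g \ar@{-}[dl]_{L_k}\ar@{-}[dr]^{L_h} &\\
\cA M_g[h]\ar@{-}[d]_{L_h}\ar@{-}[dr]^{L_h} & &
\cA M_g[k]\ar@{-}[d]^{L_k}\ar@{-}[dl]_{L_k}\\
\cA v\ar@{-}[d]_{L_h} & \cA p+\cA q\ar@{-}[dl]^{L_h}\ar@{-}[dr]_{L_k} &
\cA w\ar@{-}[d]^{L_k}\\
\cA q\ar@{-}[dr]_{L_k} & & \cA p\ar@{-}[dl]^{L_h}\\
& S_g &}
\]
with one module $\cA v$ for each line $\langle v\rangle\neq\langle p\rangle$ in $M_g[h]$,
and one module $\cA w$ for each line $\langle w\rangle\neq\langle q\rangle$ in $M_g[k]$.
Each edge carries the corresponding simple quotient.
\end{prop}

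\begin{proof}
Take $R=\{h,k\}$. The plane $\delta_k\cA\delta_h$ contains $p_{k,h}\neq0$, which kills
$M_g[h]$ by \eqref{eq:through-g}. So this plane acts through the multiples of a single
linear map $\alpha\colon M_g[h]\to M_g[k]$, and $q\in\im\alpha$. Likewise
$\delta_h\cA\delta_k$ acts through the multiples of a map
$\beta\colon M_g[k]\to M_g[h]$, and $p\in\im\beta$.

Since $M_h[k]\subseteq N_h$, we have $\delta_h\cA\delta_k\cA\delta_h\subseteq N_h[h]$.
Thus $\beta\alpha=0$ by \eqref{eq:loops}, and symmetrically $\alpha\beta=0$. As $\alpha$
and $\beta$ are non-zero maps between planes,
\[
\ker\alpha=\im\beta=\langle p\rangle,\qquad \ker\beta=\im\alpha=\langle q\rangle.
\]
By Lemma \ref{le:reduction}, it remains to list the pairs of subspaces with
$\alpha U_h\subseteq U_k$ and $\beta U_k\subseteq U_h$. They are:
\begin{itemize}
\item $U_h=0$ and $U_k\subseteq\langle q\rangle$;
\item $U_h=\langle p\rangle$ and $U_k$ arbitrary;
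\item $U_h$ any other line and $U_k=\langle q\rangle$;
\item $U_h=M_g[h]$ and $U_k\supseteq\langle q\rangle$.
\end{itemize}
These give the vertices of the diagram. The quotients are read from $\dim U_h$ and
$\dim U_k$.
\end{proof}

\begin{Rem}
The socles can also be made explicit. The line $S_g[g]=N_g[g]$ is the kernel of
$M_g[g]\to L_g$. Hence $S_g$ is generated by
\[
(\xij{13}\xij{12}\xij{23}\xij{12}-\lambda_g)\delta_g,
\]
where $\lambda_g$ is the scalar by which this word of length four acts on $L_g[g]$. We
have $\lambda_g=0$ for $g\in\Sa$, while \eqref{eq:L} with $\eta=-1$ gives
$\lambda_c=f_{(13)}((23))\,f_{(23)}((13))$. Up to sign, these generators are the vectors
$m_{\textsf{top}}$ and $m_{\textsf{soc}}$ of \cite{AV2}.
\end{Rem}

\begin{thebibliography}{AV2}

\bibitem[AG]{AG} N. Andruskiewitsch and M. Gra\~na,
\emph{Braided Hopf algebras over non-abelian finite groups},
Bol. Acad. Nac. Cienc. (C\'ordoba) \textbf{63} (1999), 45--78.

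\bibitem[AV1]{AV1} N. Andruskiewitsch and C. Vay,
\emph{Finite dimensional Hopf algebras over the dual group algebra of the symmetric
group in three letters}, Comm. Algebra \textbf{39} (2011), 4507--4517; arXiv:1010.5953.

\bibitem[AV2]{AV2} N. Andruskiewitsch and C. Vay,
\emph{On a family of Hopf algebras of dimension 72}, arXiv:1105.0394.

\bibitem[LS]{LS} R. G. Larson and M. E. Sweedler,
\emph{An associative orthogonal bilinear form for Hopf algebras},
Amer. J. Math. \textbf{91} (1969), 75--94.

\bibitem[PV1]{PV1} B. Pogorelsky and C. Vay,
\emph{Representations of copointed Hopf algebras arising from the tetrahedron rack},
arXiv:1309.4697.

\bibitem[PV2]{PV2} B. Pogorelsky and C. Vay,
\emph{Verma and simple modules for quantum groups at non-abelian groups},
arXiv:1409.0438.

\bibitem[V]{V} C. Vay,
\emph{The Green ring of a family of copointed Hopf algebras}, arXiv:2210.04943.

\end{thebibliography}

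\end{document}
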